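# The Economics of AI Supply Chain Regulation in One Completed Square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qian, Mehra, and Liu (2026) study a foundation model provider that sells fine-tuning and inference to two competing firms. Their main result is that stronger price competition helps consumers only when costs are high, compute subsidies are cost-effective only when costs are low, and stronger quality competition always helps consumers. This note gives a short, self-contained proof. When the provider's profit is written in terms of the sales and data volume it induces, completing one square solves the game. Consumer surplus is then a decreasing function of a single number $D$. The competition results are the signs of two derivatives of $D$, and a cost-effective subsidy exists exactly when $D<1$. The proof never solves for the firms' data volumes as functions of the provider's prices, and it needs neither the equilibrium prices nor their comparative statics. It gives both cost thresholds explicitly and also yields the propositions on profits.

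## 1. Introduction

Many AI products are built by firms that adapt another company's model to their own data. A policy aimed at these firms also changes what the model's owner charges them, so its effect on consumers depends on both layers of the market.

### 1.1. The AI Supply Chain

Qian, Mehra, and Liu (2026), hereafter QMM, model this market as a sequential game. A provider prices fine-tuning and inference. Two firms then choose how much data to use, which determines quality, and finally compete in prices. The provider bears a compute cost with coefficient $c_F$, and each firm bears a preprocessing cost with coefficient $c_V$.

QMM's main result consists of their Propositions 1 and 2. Price competition lowers consumer surplus when $c_F+2c_V$ is below a threshold $\tilde c$ and raises it above that threshold. Quality competition always raises it. A compute subsidy can give consumers more than it costs only when $c_F+2c_V$ is below a second threshold $\hat c$.

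### 1.2. Motivation and Research Questions

QMM solve for the firms' decisions as functions of the provider's prices, substitute these into the provider's objective, and solve for the optimal prices. Welfare is then evaluated at the resulting rational functions, and the two thresholds are left to an Online Appendix because of their complexity. The conclusions are much simpler than this route suggests, which prompts two questions. *Why do the two costs matter to consumers only through $c_F+2c_V$? Can the policy results be proved without solving for the provider's prices?*

### 1.3. Key Findings

First, the firms' first-order conditions already express the provider's prices in terms of sales and data volume. Leaving them in this form makes the provider's objective a four-term quadratic, with $c_F+2c_V$ as one coefficient.

Second, completing the square gives consumer surplus as $(1+\alpha)^2/(4D^2)$, where $\alpha$ is base quality and $D$ is defined in (3). Both main propositions follow in a few lines. In particular, the benefit–cost ratio of a subsidy starts at $1/D$ and falls linearly in the subsidy rate.

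Third, the provider earns $1+\alpha$ times the square root of consumer surplus. QMM's results on provider profit are therefore restatements of their results on consumers.

Section 2 discusses earlier work and Section 3 states the model. The entire proof of the main result is in Sections 4 and 5. Sections 6 and 7 treat profits and declining costs, with proofs in the Appendix, and Section 8 concludes. Propositions carry the same numbers as in QMM.

## 2. Literature Review

This note draws on two streams of work: (i) AI regulation and (ii) pricing in supply chains.

### 2.1. AI Regulation

Laufer, Kleinberg, and Heidari (2023) model fine-tuning as a game between a generalist and specialists who bargain over revenue. Qiu et al. (2025) study openness regulation in a related game. The closest work is QMM, to whom the model and the qualitative statements of all five propositions are due.

The contribution here is the proof and the compact formulas it produces. None of QMM's results is used as an input. I know of no other proof of their propositions. Their Online Appendix is not part of the arXiv text and I have not seen it, so comparisons refer to the derivation in that text.

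### 2.2. Pricing in Supply Chains

The demand system descends from Banker, Khosla, and Sinha (1998) and Tsay and Agrawal (2000), and the surplus measure from Singh and Vives (1984). Letting a supplier choose the quantity it induces is a standard device. Lariviere and Porteus (2001) use it for wholesale contracts, Fabinger and Weyl (2018) use it for successive monopoly, and Weyl (2010) uses a version with several prices for platforms. The reduced problem below is that of a monopolist choosing quantity and quality, as in Spence (1975).

I apply this device to inference and fine-tuning together. It works because the provider has two prices with which to control the two coordinates of a symmetric outcome.

## 3. Modeling Framework

### 3.1. Foundation Model Provider

Firm $i\in\{1,2\}$ fine-tunes with data volume $V_i$, obtains quality $q_i=\alpha+V_i$, and sells $d_i$ units. The provider charges $p_F$ per unit of data and $p_I$ per unit sold, and earns

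$$
\pi_M=\sum_{i=1}^2\left(p_Id_i+p_FV_i-c_FV_i^2\right).
$$

### 3.2. Firms

With product prices $p_1,p_2$ and $j\ne i$, demand and profit are

$$
\begin{aligned}
d_i&=1-p_i-\theta_p(p_i-p_j)+q_i+\theta_q(q_i-q_j),\\
\pi_i&=(p_i-p_I)d_i-p_FV_i-c_VV_i^2 .
\end{aligned}
\tag{1}
$$

Here $\alpha\ge0$ and $c_F,c_V>0$. The parameters $\theta_p,\theta_q>0$ measure price and quality competition.

### 3.3. Model Timeline and Assumptions

The provider sets $(p_I,p_F)$ in Stage 0. The firms simultaneously choose data volumes in Stage 1 and product prices in Stage 2, after which demand is realized. Earlier moves are observed, and the solution concept is subgame-perfect equilibrium. Write

$$
m=\frac1{1+\theta_p},\qquad k_+=\frac1{2+\theta_p},\qquad k_-=\frac{1+2\theta_q}{2+3\theta_p},\qquad k=k_++k_- .
\tag{2}
$$

Per unit of sales, $m$ will be a firm's margin and $k$ its marginal return to quality. Also write

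$$
A=1+\alpha,\qquad h=1+m,\qquad b=\frac{1+k}2,\qquad c=c_F+2c_V,\qquad D=h-\frac{b^2}{c}.
\tag{3}
$$

As in QMM, the linear model is solved without sign constraints, and attention can then be restricted to parameters at which the solution is nonnegative. I assume only

$$
\text{(A1)}\quad 2mc_V>k\max\{k_+,k_-\},\qquad\qquad \text{(A2)}\quad D>0 .
$$

Section 4.3 checks that these conditions cover QMM's setting.

## 4. Equilibrium Analysis

### 4.1. Downstream Firms' Decisions

In Stage 2, $\pi_i$ is strictly concave in $p_i$, with first-order condition $p_i-p_I=md_i$. Insert this into the two demand equations, then add and subtract them:

$$
m(d_1+d_2)=k_+\bigl[2(A-p_I)+V_1+V_2\bigr],\qquad m(d_1-d_2)=k_-(V_1-V_2).
\tag{4}
$$

Thus the pricing equilibrium is unique, and $2m\,\partial d_i/\partial V_i=k$. The Stage 1 payoff is $md_i^2-p_FV_i-c_VV_i^2$, so

$$
\frac{\partial\pi_i}{\partial V_i}=kd_i-p_F-2c_VV_i .
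\tag{5}
$$

By (4), this expression has slope $k^2/(2m)-2c_V$ in $V_i$ and slope $k(k_+-k_-)/(2m)$ in $V_j$. Condition (A1) says exactly that the first slope is negative and exceeds the second in absolute value. Each payoff is therefore strictly concave in the firm's own volume, and the two first-order conditions have a unique solution. Since the game is symmetric, so is this solution.

At $V_1=V_2=V$, equation (4) says that $d_1=d_2=d$, where $hd=A-p_I+V$. This profile is the equilibrium exactly when (5) vanishes, which proves the following lemma.

**Lemma 1 (Prices That Induce a Given Outcome).** *Every pair $(p_I,p_F)$ induces a unique downstream equilibrium, which is symmetric. For any $(d,V)$, that equilibrium has sales $d$ and data volume $V$ per firm if and only if*

$$
p_I=A+V-hd,\qquad p_F=kd-2c_VV .
\tag{6}
$$

### 4.2. Foundation Model Provider's Decisions

By Lemma 1, choosing the two prices is the same as choosing $(d,V)$. Substituting (6) into the provider's profit gives

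$$
\frac{\pi_M}{2}=Ad-hd^2+2bdV-cV^2=Ad-Dd^2-c\Bigl(V-\frac{bd}{c}\Bigr)^2 .
\tag{7}
$$

The provider makes the last square zero and maximizes $Ad-Dd^2$. This proves the second lemma.

**Lemma 2 (Equilibrium Outcome).** *The game has a unique equilibrium, in which*

$$
d^*=\frac{A}{2D},\qquad V^*=\frac{bd^*}{c}=\frac{Ab}{2cD},\qquad \pi_M^*=Ad^* .
\tag{8}
$$

Equation (7) also explains the combination $c_F+2c_V$. To sell a firm $V$ units of fine-tuning, the provider spends $c_FV^2$ on compute. It must also discount every unit by the firm's marginal preprocessing cost $2c_VV$, which costs it a further $2c_VV^2$.

### 4.3. Scope of the Assumptions

QMM require the Stage 1 reaction lines to cross exactly once, and impose $|\partial^2\pi_i/\partial V_i^2|\ge|\partial^2\pi_i/\partial V_i\partial V_j|$. At equality the lines are parallel or coincide. Their requirement, together with the firms' second-order condition, is therefore (A1). If one admits equality and selects the symmetric equilibrium wherever it is unique, as their formulas do, then (6)–(8) are unchanged.

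QMM also require a nonnegative interior solution of the provider's first-order conditions. The function (7) has no stationary point when $D=0$, and its stationary point has $V<0$ when $D<0$. Their requirement therefore implies (A2).

## 5. Consumer Surplus and Policy Implications

Consumer surplus is the maximized utility $\mu\cdot\mathbf d-\frac12\mathbf d^{\top}B\mathbf d-\mathbf p\cdot\mathbf d$ of a representative consumer whose demand is (1). The first-order condition $\mu-\mathbf p=B\mathbf d$ gives $CS=\frac12\mathbf d^{\top}B\mathbf d$, and comparison with (1) gives

$$
B^{-1}=\begin{pmatrix}1+\theta_p&-\theta_p\\-\theta_p&1+\theta_p\end{pmatrix}.
$$

This matrix fixes the vector $(1,1)$, so in equilibrium

$$
CS=(d^*)^2=\frac{A^2}{4D^2}.
\tag{9}
$$

A policy therefore helps consumers exactly when it lowers $D$.

### 5.1. Pro-Competitive Policies in Downstream Markets

**Proposition 1 (Competition and Consumer Surplus).** *Let*

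$$
\tilde c=(1+\theta_p)^2\,b\left[\frac1{(2+\theta_p)^2}+\frac{3(1+2\theta_q)}{(2+3\theta_p)^2}\right].
$$

*a. The derivative $\partial CS/\partial\theta_p$ has the sign of $c_F+2c_V-\tilde c$.*

*b. The derivative $\partial CS/\partial\theta_q$ is positive.*

*Proof.* The bracket above is $-\partial k/\partial\theta_p$. Since $\partial h/\partial\theta_p=-m^2$ and $b=(1+k)/2$,

$$
\frac{\partial D}{\partial\theta_p}=-m^2-\frac bc\,\frac{\partial k}{\partial\theta_p}=\frac{m^2}{c}(\tilde c-c),
\qquad
\frac{\partial D}{\partial\theta_q}=-\frac bc\cdot\frac{2}{2+3\theta_p}<0 .
$$

Both claims follow from (9). ∎

The two terms of $\partial D/\partial\theta_p$ are the two effects of price competition. It narrows margins, which helps consumers, and it lowers the return to quality, which hurts them. Only the second term is divided by $c$, so it dominates when quality is cheap. Quality competition raises the return to quality and leaves $m$ unchanged.

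### 5.2. Compute Subsidies

A subsidy at rate $x\in(0,1]$ replaces $c_F$ by $(1-x)c_F$. Let $D'$, $d'$, $V'$, and $CS'$ denote the subsidized values. Condition (A1) is unaffected. Call $x$ *admissible* if $D'>0$. All small rates are admissible, and at an inadmissible rate the provider's profit (7) is unbounded. Following QMM, a subsidy is *cost-effective* if

$$
CE(x)=CS'-CS-2xc_FV'^2>0 .
$$

**Proposition 2 (When a Subsidy Is Worth Its Cost).** *Every admissible subsidy raises consumer surplus. It is cost-effective if and only if*

$$
x<x'':=\frac{2cD(1-D)}{(D+h)\,c_F}.
$$

*In particular, a cost-effective subsidy exists if and only if*

$$
c_F+2c_V<\hat c:=(1+\theta_p)\,b^2 .
$$

*Proof.* Put $y=xc_F$. The subsidy lowers $c$ by $y$, so it lowers $D$ and raises $CS$. It lowers $cD=hc-b^2$ by $hy$, so (8) gives $V^*=\bigl(1-\frac{hy}{cD}\bigr)V'$. Hence

$$
bd'=(c-y)V',\qquad bd^*=cV^*=\Bigl(c-\frac{hy}{D}\Bigr)V' .
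$$

Take the difference of the squares and use $h-D=b^2/c$ to obtain

$$
\frac{CS'-CS}{2yV'^2}=\frac1D\left(1-\frac{D+h}{2cD}\,y\right).
\tag{10}
$$

This ratio exceeds $1$ exactly when $x<x''$. Finally, $x''>0$ is equivalent to $D<1$, that is, to $m<b^2/c$, which is $c<\hat c$. ∎

This completes the proof of the main result. By (10), the first unit of subsidy spending gives consumers $1/D$, and the average return falls as the rate rises. The same identity locates the best rate.

**Corollary 1 (Choice of the Subsidy Rate).** *Suppose $c<\hat c$, and put $\bar x=cD/(hc_F)$ and $x'=\bar xx''/(2\bar x-x'')$. Over admissible rates, $CE$ increases for $x<x'$ and decreases for $x>x'$. If either $x'$ or $x''$ is admissible, then $x'<x''$.*

### 5.3. Comparing Policies

Quality competition helps consumers at every cost level. Of the other two policies, only subsidies are effective below both thresholds, and only price competition is effective above both. Between the thresholds, both are effective if $\tilde c<\hat c$, and neither is if $\hat c<\tilde c$. Each ordering occurs, since $\tilde c/\hat c$ tends to $(2+3\theta_q)/(2+\theta_q)>1$ as $\theta_p\to0$, and to $0$ as $\theta_p\to\infty$.

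This classification agrees with QMM's propositions and abstract. The last paragraph of their Section 5.3 and the industry examples in their Section 8.2 interchange the low-cost and high-cost cases.

## 6. Effect of Regulatory Policies on Profits

Equations (8) and (9) give

$$
\pi_M^*=A\sqrt{CS}.
\tag{11}
$$

The provider and consumers thus rank all of these policies in the same order.

**Proposition 3 (Competition and the Provider's Profit).** *Let $\tilde\theta_q=\inf\{\theta_q>0:\tilde c>c\}$.*

*a. The provider's profit decreases in $\theta_p$ if $\theta_q>\tilde\theta_q$ and increases in $\theta_p$ if $\theta_q<\tilde\theta_q$.*

*b. The provider's profit increases in $\theta_q$.*

The boundary in part (a) is the boundary in Proposition 1(a), solved for a different parameter. The firms' interests can differ from those of the other two parties.

**Corollary 2 (Competition and the Firms' Profits).**

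*a. On a nonempty open set of parameters with positive equilibrium prices, a small increase in $\theta_p$ benefits the firms, the provider, and consumers.*

*b. Whenever $p_F^*\ge0$, as QMM assume, the firms' profits decrease in $\theta_q$.*

Subsidies can also benefit all three parties. The Appendix shows that $k>m$, so one may define

$$
\hat c_F=\frac{b(2hc_V-kb)}{k-m}-2c_V .
$$

**Proposition 4 (Subsidies and Profits).** *Consider any admissible subsidy.*

*a. If $c_F\le\hat c_F$, it raises the firms' profits. Hence it can lower them only if $c_F>\hat c_F$.*

*b. It raises the provider's profit.*

## 7. Effect of Declining Compute Costs

For the market participants, a fall in $c_F$ has the same effect as a subsidy, so the same threshold applies.

**Proposition 5 (Cheaper Compute).** *As $c_F$ declines:*

*a. The firms' profits fall while $c_F>\hat c_F$ and rise while $c_F<\hat c_F$.*

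*b. The provider's profit and consumer surplus rise.*

Neither $\tilde c$ nor $\hat c$ depends on $c_F$. Cheaper compute can therefore make price competition cease to be effective and make subsidies become effective, but never the reverse.

## 8. Conclusion

### 8.1. Theoretical Contributions

QMM's main result follows from the identity (7). Writing the provider's problem in sales and data volume removes the closed-form subgame solution and the optimal-price formulas from the argument. The identity proves global optimality, explains why the two costs combine, and reduces the three policy questions to properties of $D$.

### 8.2. Policy Implications

Two simple tests hold within this model. A competition policy helps consumers exactly when it raises the provider's profit. A cost-effective subsidy exists exactly when each firm's unsubsidized sales exceed $(1+\alpha)/2$, since this is the condition $D<1$. Both tests rely on linear demand, quadratic costs, and symmetric firms.

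## Appendix. Proofs of the Secondary Results

**Proof of Corollary 1.** A rate $x\in(0,1]$ is admissible exactly when $x<\bar x$, and then $V'=V^*\bar x/(\bar x-x)$. By (10), $CE(x)$ is a positive constant times $x(x''-x)/(\bar x-x)^2$. The derivative of this function is

$$
\frac{\bar xx''-(2\bar x-x'')x}{(\bar x-x)^3}.
$$

Since $0<x''/\bar x=2h(1-D)/(D+h)<2$, the derivative has the sign of $x'-x$. If $x''<\bar x$, then $x'<x''$. Otherwise $x'\ge x''\ge\bar x$, and neither rate is admissible. ∎

**Proof of Propositions 3, 4(b), and 5(b).** As a function of $\theta_q$, the threshold $\tilde c$ is a product of two positive, strictly increasing affine functions. It therefore increases strictly to infinity, and Proposition 3 follows from Proposition 1 and (11). Lowering $c_F$ lowers $D$, so (9) and (11) give the other two claims. ∎

**A formula for the firms' profits.** By (6) and (8),

$$
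\pi_i^*=m(d^*)^2-kd^*V^*+c_V(V^*)^2=\frac{A^2N}{4Q^2},
$$

where $N=mc^2-kbc+c_Vb^2$ and $Q=hc-b^2>0$. The derivative of $\pi_i^*$ in a parameter $z$ other than $\alpha$ thus has the sign of

$$
S_z=Q\,\partial_zN-2N\,\partial_zQ .
$$

The arithmetic–harmonic mean inequality gives

$$
k>\frac1{2+\theta_p}+\frac1{2+3\theta_p}\ge\frac4{4+4\theta_p}=m .
$$

**Proof of Propositions 4(a) and 5(a).** Since $hk-2mb=k-m$,

$$
\begin{aligned}
S_{c_F}&=(2mc-kb)Q-2hN\\
&=b\bigl[(k-m)c-b(2hc_V-kb)\bigr]=b(k-m)(c_F-\hat c_F).
\end{aligned}
$$

This proves Proposition 5(a). An admissible subsidy lowers the effective compute cost along an interval on which (A1) and (A2) hold. If $c_F\le\hat c_F$, then $S_{c_F}<0$ in the interior of that interval, so the firms gain. ∎

**Proof of Corollary 2.** (a) All the formulas extend smoothly to $\theta_p=\theta_q=0$. Take $c_F=c_V=1$ at that point. Then $m=k=b=1$, $h=2$, and $c=3$, so $N=7$ and $Q=5$. The $\theta_p$-derivatives of $m$, $h$, and $k$ are all $-1$, and that of $b$ is $-\frac12$. Hence

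$$
\partial_{\theta_p}N=-\tfrac{11}2,\qquad \partial_{\theta_p}Q=-2,\qquad S_{\theta_p}=\tfrac12>0 .
$$

Also $\tilde c=1<c$, conditions (A1) and (A2) hold, and (6) gives $p_I^*=A/2$ and $p_F^*=A/10$. These strict inequalities, and positivity of the prices, persist at nearby parameters with $\theta_p,\theta_q>0$. The firms gain because $S_{\theta_p}>0$. Consumers and the provider gain by Proposition 1 and (11).

(b) The parameter $\theta_q$ enters $N$ and $Q$ only through $b$ and $k=2b-1$, and it increases $b$. Put $P=kc-2c_Vb=cp_F^*/d^*\ge0$. Then

$$
\partial_bN=-2bc-P,\qquad N=mc^2-\tfrac12b(kc+P),\qquad \partial_bQ=-2b,
$$

and so

$$
S_b=2bc\bigl[b(1-b)-(1-m)c\bigr]-P(Q+2b^2).
$$

From $k>m$ we have $b>h/2$. This gives both $1-b<(1-m)/2$ and, by (A2), $c>b^2/h>b/2$. Therefore $b(1-b)<(1-m)b/2<(1-m)c$, and $S_b<0$. ∎
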